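# Logarithmic backscattering peak of atoms in a speckle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the two-dimensional motion of atoms launched with momentum $p_0$ in a speckle potential. We prove that classical dynamics alone makes the mean momentum distribution diverge at $-p_0$, for every disorder strength, momentum and propagation time. With arbitrarily loose cutoffs on the ensemble, we find the singularity exactly: a logarithmic peak, which becomes a triangular cusp after radial integration. It is due to atoms that stop on a caustic and retrace their path. Like coherent backscattering, the peak refocuses after a suitable time of flight and reappears at twice the time of a momentum kick. For quantum atoms, the peak-to-background ratio is unbounded in the semiclassical limit.

## Introduction

Waves in a disordered medium return preferentially towards their source, because time-reversed paths interfere constructively. This coherent backscattering (CBS) can double a smooth background, and it is a standard test of phase coherence. For cold atoms it was predicted as a peak in momentum space [1] and observed in [2]. Labeyrie *et al.* [3] also observed a peak, but their simulations revealed two classical contributions besides CBS. The first is an echo caused by position-momentum correlations. Cherroret and Delande [4] later gave its theory and showed that radial integration removes it. The second survives radial integration and needs no initial correlations. It was attributed in [3] to an "opposition effect", and we know of no subsequent theory of it. Since then, the revival of the peak after a momentum kick [5,6] has been proposed as a way to distinguish CBS from classical echoes.

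Classical enhancements are known in other settings. Among hard disks, a particle that returns through the corridor it has just explored gives an enhancement of order two [7]. In optics, double passage through a random medium amplifies the light returned by a mirror [8]. The closest result to ours is Jakeman's [9]: for one deep phase screen in front of a mirror, the enhancement grows as the logarithm of the phase variance. That logarithm comes from caustics, as in Berry's theory of twinkling [10]. In these problems the reflector is part of the model. In a speckle the disorder itself must reverse the motion, along paths that may cross themselves many times.

In this paper we treat that case without any weak-disorder, diffusion or paraxial approximation. We obtain the singular part of the classical line shape, prove that it never vanishes, and show that it shares three signatures used to identify CBS.

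## Model and method

Non-interacting atoms of mass $m$ move for a time $t=2\tau$ in the potential $V=V_0|\mathcal E|^2$, with $V_0>0$. The field $\mathcal E$ is stationary, circular Gaussian and of unit variance. Its spectrum is uniform on the disc $|k|<1/\zeta$. Brackets denote the disorder average. By stationarity, the mean momentum distribution $n(p)$ is the distribution of $p(t)$ for the trajectory with $x(0)=0$ and $p(0)=p_0\neq0$. We set

$$q=p(t)+p_0,\qquad u=p(\tau),\qquad y=x(\tau),\qquad a=\frac{\partial x(\tau)}{\partial x(0)},\qquad b=\frac{\partial x(\tau)}{\partial p(0)} .$$

The incident beam has a caustic at $y$ when $\det a=0$. A Jacobi field is a solution of $m\ddot J=-V''(x(s))J$, and $\dot x$ is one of them.

The field extends to an entire function on $\mathbb C^2$. We measure its size by

$$\|\mathcal E\|^2=\int_{\mathbb C^2}|\mathcal E(z)|^2e^{-|z|^2/\zeta^2}\frac{d^4z}{\pi^2\zeta^4},$$

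which has a finite mean. A *cutoff* is a weight $W=w_1(\|\mathcal E\|^2)\,w_2(|\nabla V(0)|^2)$. Here $w_1$ and $w_2$ are smooth with values in $[0,1]$, $w_1$ vanishes at large arguments, and $w_2$ vanishes near zero. Loosening the cutoff makes $W$ increase to $1$ almost surely. We write $n_W(p)=\langle W\delta(p-p(t))\rangle$.

We use three properties of this setting.

* One has $|\mathcal E(z)|\le\|\mathcal E\|e^{|z|^2/2\zeta^2}$, so the support of $W$ is compact for locally uniform convergence. Trajectories are analytic in time, exist for all times because $V\ge0$, and depend smoothly on $\mathcal E$.
* Band-limited functions form the Cameron–Martin space of the field [11]. They are dense for $\|\cdot\|$, since a function orthogonal to $e^{ik\cdot z}$ for an open set of $k$ is orthogonal to all polynomials. Every nonempty open set of fields therefore has positive probability.
* Any smooth $\delta V$ supported where $\mathcal E\ne0$ is produced by $\delta\mathcal E=\mathcal E\,\delta V/2V$. Band-limited functions approximate this variation, with its derivatives, on any disc.

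We call a function $F(\mathcal E)\in\mathbb R^k$ of the trajectory and its linearization *regular* at $\mathcal E_*$ if its differential there has rank $k$. By the third property, the rank can be tested with such variations $\delta V$.

**Lemma 1.** *Let $F$ be regular at $\mathcal E_*$. Let $g$ be a smooth weight with bounded derivatives, supported on fields of bounded norm that are locally uniformly close to $\mathcal E_*$. Then $\langle g\,\delta(v-F)\rangle$ is a smooth, compactly supported function of $v$, and is smooth in any additional parameters. It is positive at $v=F(\mathcal E_*)$ if $g\geq0$ and $g(\mathcal E_*)>0$.*

*Proof.* Choose $k$ band-limited directions along which the Jacobian of $F$ is invertible. The corresponding Gaussian coordinates are independent of the rest of the field. With the rest fixed, they map diffeomorphically to $F$ near $\mathcal E_*$, with uniform bounds on derivatives. Change variables and then average over the rest. For positivity, the implicit function theorem gives a solution of $F=F(\mathcal E_*)$ with $g>0$ on every slice that passes close to $\mathcal E_*$. These slices have positive probability. ∎

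By compactness, a finite partition of unity extends the lemma to any cutoff. The partition can be built from smooth functions of $\int_{|z|<R}|\mathcal E-\mathcal E_*|^2$. All averages of delta functions below are densities in this sense.

## Results

Let $N_W(\theta)$ be the radially integrated distribution, where $\theta$ is the angle between $p(t)$ and $-p_0$. Let $e_\perp$ be a unit vector normal to $p_0$, and $e_0$ a unit vector normal to the initial force. For a unit vector $e$, define

$$c_W(e)=\langle W\,\delta(u)\,\delta(ae)\rangle,\qquad C_W=\tfrac12\langle W\,\delta(u)\,\delta(\det a)\rangle . \tag{1}$$

**Theorem 1 (line shape).** *For every cutoff, $n_W$ is smooth away from $\pm p_0$, and the quantities (1) are finite. Near backscattering,*

$$n_W(-p_0+q)=\frac12\Big\langle W\,\delta(u)\,\delta(\det a)\,\ln\frac{|p_0|}{|e_0\cdot q|}\Big\rangle+R_W(q)=C_W\ln\frac{|p_0|}{|q|}+O(1), \tag{2}$$

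*where $R_W$ is continuous. The angular distribution satisfies*

$$N_W(\theta)=N_W(0)-\frac{\pi^2}{2}\,p_0^2\,c_W(e_\perp)\,|\theta|+o(\theta). \tag{3}$$

The peak is thus governed by one kind of event: the atom comes to rest at time $t/2$, on a caustic. The next result shows that such events always have a nonzero weight, and it removes the cutoff.

**Theorem 2 (weight of the peak).** *For all $V_0$, $p_0$ and $t$, both $C_W$ and $c_W(e_\perp)$ are positive once the cutoff is loose enough. With $C=\sup_WC_W\in(0,\infty]$, the full speckle ensemble satisfies*

$$\liminf_{q\to0}\frac{n(-p_0+q)}{\ln(|p_0|/|q|)}\ \ge\ C . \tag{4}$$

*For slow atoms, put $\eta=(t/4\zeta)\sqrt{V_0/m}$. For every closed interval $I\subset(0,\pi)$,*

$$\liminf_{p_0\to0}C\ \ge\ \frac{1}{2\pi mV_0\,\eta^4}\int_I d\phi\;\frac{|\phi^2-\pi^2/4|}{|\sin2\phi|}\;e^{-(\phi^2+\pi^2/4)/2\eta^2}. \tag{5}$$

The integral diverges as $I$ fills $(0,\pi)$. Hence $C$ exceeds any multiple of the natural density scale $1/mV_0$ when the atoms are slow enough.

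**Theorem 3 (revival and refocusing).** *Give the atom a momentum kick $\kappa$ at time $t/2$, with $|\kappa|<2|p_0|$, and let $\gamma\ge0$. In the full ensemble, the distribution of $Q=p(t)+p_0+\gamma x(t)$ is bounded below near $Q=0$ by a density $C'\ln(|p_0|/|Q|)$, with $C'>0$.*

The case $\gamma=0$ is the protocol of [6]: after a kick at time $T$, the classical divergence is present at $t=2T$. At other times a nonzero velocity jump has no mirror image, so no trajectory can retrace itself and this mechanism is absent.

The case $\kappa=0$ describes the correlated cloud of [3], for which $p(0)=\bar p+\gamma x(0)$ with $\gamma=m/t_{\rm exp}$. After a time of flight $t_{\rm exp}$, an atom is found at $(Q-\bar p)/\gamma$, where $Q$ is computed from its own starting point and momentum. The singularities of all initial momenta then coincide, and the image diverges at $-\bar p/\gamma$.

**Theorem 4 (quantum atoms).** *Let $k_0\zeta=|p_0|\zeta/\hbar\to\infty$ with all classical parameters fixed. Take an initial state whose momentum distribution is Gaussian, centred at $p_0$, with variance $p_0^2/k_0\zeta$ per component. Let $\bar n_\nu$ be the mean final density in the disc of radius $|p_0|(k_0\zeta)^{-\nu}$ around $-p_0$. For $0<\nu<1/2$,*

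$$\liminf\ \frac{\bar n_\nu}{\ln(k_0\zeta)}\ \ge\ \nu C. \tag{6}$$

Normalization bounds the mean density over any fixed region of momentum space. The ratio of the peak to such a background therefore exceeds two, and any other constant, for large enough $k_0\zeta$.

## Discussion

### Retracing trajectories

Let $P(y,k)$ be the momentum reached after a time $\tau$ from the state $(y,k)$. Time reversal gives $p(t)=P(y,u)$ and $-p_0=P(y,-u)$. Therefore

$$q=P(y,u)-P(y,-u)=2A^Tu,\qquad A^T=\frac12\int_{-1}^1\partial_kP(y,\sigma u)\,d\sigma . \tag{7}$$

The flow is symplectic, so $\partial_kP(y,-u)=a^T$ and $A=a+O(u)$. An atom with $u=0$ retraces its path and has $q=0$ exactly. Conversely, $x(t)=0$ and $q=0$ imply $x(t-s)=x(s)$, and hence $u=0$.

By (7), a retracing trajectory carries the weight $1/(4|\det a|)$, whose average across a caustic diverges logarithmically. To turn this observation into a proof, we must show that $u$ and $a$ really fluctuate independently, and that no other trajectory produces a singularity at $-p_0$.

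We will use the derivative of energy conservation with respect to $x(0)$:

$$\nabla V(y)\cdot a\xi+u\cdot\dot J(\tau)=\xi\cdot\nabla V(0),\qquad J(0)=\xi,\quad \dot J(0)=0 . \tag{8}$$

In the next two lemmas $\nabla V(0)\ne0$. Then $\mathcal E(0)\neq0$, so $\delta V$ is arbitrary near the origin.

**Lemma 2.** *For $s_1>0$, the momentum $p(s_1)$ is regular unless $x(s_1)=0$ and $p(s_1)=\pm p_0$.*

*Proof.* Suppose that $\xi\cdot\delta p(s_1)=0$ for all variations, with $\xi\ne0$. Let $J$ be the Jacobi field with $J(s_1)=\xi$ and $\dot J(s_1)=0$. Green's identity for the linearized motion gives

$$\xi\cdot\delta p(s_1)=-\int_0^{s_1}J\cdot\nabla\delta V(x(s))\,ds . \tag{9}$$

Every passage through the origin has speed $|p_0|/m$. In a small disc, the path thus consists of finitely many arcs through the origin. Those with momentum $\pm p_0$ lie on the analytic curve $\Gamma=\{x(\sigma):|\sigma|\text{ small}\}$, and the others cross $\Gamma$ transversally. The initial arc covers only the half $\sigma\ge0$. By hypothesis, every other arc on $\Gamma$ covers both halves.

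On each arc lying on $\Gamma$, write $J=\alpha(\sigma)\dot x(\sigma)+\beta(\sigma)\hat n(\sigma)$, where $\hat n$ is the unit normal. Take $\delta V$ supported near a point of $\Gamma\setminus\{0\}$. Then (9) shows that $\beta$ and $d\alpha/d\sigma$, summed over the arcs through that point, both vanish.

For $\sigma<0$ only the complete arcs contribute. Their sums are analytic in $\sigma$, so they also vanish for $\sigma>0$. The initial arc must therefore have $\beta=0$ and constant $\alpha$ on its own. Hence $J=\alpha\dot x$ at all times, with $\alpha\neq0$.

Now $\dot J(s_1)=0$ gives $\nabla V(x(s_1))=0$, so $x(s_1)\ne0$. The right side of (9) equals $\alpha[\delta V(0)-\delta V(x(s_1))]$. This is nonzero for a bump at the origin, a contradiction. ∎

**Lemma 3.** *If $u=0$ and $ae=0$ for a unit vector $e$, then $(u,ae)\in\mathbb R^4$ is regular.*

*Proof.* Suppose that $\lambda\cdot\delta u+\mu\cdot\delta(ae)=0$ for all variations, with $(\lambda,\mu)\ne0$. Lemma 2 shows that $u$ is regular, so $\mu\ne0$. Introduce Jacobi fields $J$ and $L$ by

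$$J(0)=e,\quad \dot J(0)=0,\qquad L(\tau)=0,\quad \dot L(\tau)=\mu/m .$$

Near a point of $\Gamma\setminus\{0\}$, take $\delta V=g(\sigma)\rho^2/2$, where $\rho$ is the distance to $\Gamma$. The trajectory is unchanged, so $\delta u=0$. Green's identity gives

$$0=\mu\cdot\delta(ae)=\int_0^\tau L\cdot\delta V''J\,ds=\int d\sigma\,g(\sigma)\sum_{\rm arcs}(\hat n\cdot L)(\hat n\cdot J).$$

Energy conservation gives $y\neq0$, so the initial arc is again the only incomplete one. As in Lemma 2, its term vanishes separately. By analyticity, either $J\wedge\dot x\equiv0$ or $L\wedge\dot x\equiv0$.

In the first case, differentiating at $s=0$ gives $e\wedge\nabla V(0)=0$. But (8) gives $e\cdot\nabla V(0)=0$. This contradicts $\nabla V(0)\neq0$.

In the second case, differentiating twice at $s=\tau$ gives $\mu\wedge\nabla V(y)=0$. Here $\nabla V(y)\ne0$, since otherwise the atom would always be at rest. We may thus normalize $\mu=\nabla V(y)$. Varying (8) at $u=0$, $ae=0$ turns the assumed relation into

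$$e\cdot\nabla\delta V(0)+\big(\lambda-\dot J(\tau)\big)\cdot\delta u=0 .$$

Take $\delta V(r)=\epsilon f(r/\epsilon)$, with $f$ compactly supported and $e\cdot\nabla f(0)=1$. The atom spends a time $O(\epsilon)$ in the support, so $\delta u=O(\epsilon)$ by (9). Letting $\epsilon\to0$ gives a contradiction. ∎

### Proof of Theorem 1

Lemmas 1 and 2 show that $n_W$ is smooth away from $\pm p_0$. Let $\chi(q)$ be smooth, equal to $1$ near $0$, and supported in $|q|<|p_0|/2$. Consider

$$\Phi(\lambda e)=\langle W\chi(q)\,e^{-i\lambda e\cdot q}\rangle,\qquad\lambda\to+\infty .$$

We use a finite partition of unity in $(\mathcal E,e)$. There are three kinds of points.

1. If $u\ne0$, then $q$ is regular by Lemma 2 and the remark after (7).
2. If $u=0$ and $ae\ne0$, then $\delta(e\cdot q)=2ae\cdot\delta u$. So $e\cdot q$ is regular, because $u$ is.
3. If $u=0$ and $ae=0$, put $w=Ae$. Then $e\cdot q=2u\cdot w$ exactly. The pair $(u,w)$ is regular by Lemma 3, since $A=a+O(u)$.

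Near points of the first two kinds, $e\cdot q$ has a smooth density by Lemma 1. Their contribution decays faster than any power of $\lambda$. Near points of the third kind, $(u,w)$ has a smooth, compactly supported density $f$, and stationary phase gives

$$\int f(u,w)\,e^{-2i\lambda u\cdot w}\,d^2u\,d^2w=\frac{\pi^2}{\lambda^2}f(0,0)+O(\lambda^{-3}).$$

Since $A=a$ at $u=0$, summing the pieces yields

$$\Phi(\lambda e)=\frac{\pi^2c_W(e)}{\lambda^2}+O(\lambda^{-3}), \tag{10}$$

uniformly in $e$. The function $c_W$ is smooth, even and nonnegative.

The remainder in (10) is integrable at infinity in the plane, so its inverse Fourier transform is continuous. Also, $\int_1^\infty\cos(\lambda z)\,d\lambda/\lambda$ equals $-\ln|z|$ plus a smooth function. Hence

$$n_W(-p_0+q)=\frac14\oint de\;c_W(e)\ln\frac{|p_0|}{|e\cdot q|}+R_W(q). \tag{11}$$

It remains to integrate over the direction $e$. At $u=0$, (8) shows that the component of $ae$ along $\nabla V(y)$ is $e\cdot\nabla V(0)/|\nabla V(y)|$. Its delta function selects $e=\pm e_0$, each with weight $|\nabla V(y)|/|\nabla V(0)|$. The other component of $ae_0$ is $\pm\det a$ times this same weight. For an even function $g$ we therefore have

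$$\oint de\,g(e)\,\delta(ae)=2g(e_0)\,\delta(\det a).$$

This turns (11) into (2), with $C_W=\frac14\oint c_W\,de$.

For the angular distribution, write $\theta=h(q)\,e_\perp\cdot q$ on the support of $\chi$. The function $h$ is smooth, with $h(0)=1/|p_0|$. The same three cases, now with $w=hAe_\perp$, give

$$\langle W\chi\,e^{-i\lambda\theta}\rangle=\frac{\pi^2p_0^2\,c_W(e_\perp)}{\lambda^2}+O(|\lambda|^{-3}).$$

A tail $\lambda^{-2}$ inverts to $-|\theta|/2$ plus a smooth function. The remainder inverts to a $C^1$ function, and $(1-\chi)n_W$ contributes smoothly near $\theta=0$. Reflection symmetry removes the linear term, which proves (3). ∎

### Proof of Theorems 2 and 3

One family of fields serves for both theorems. Choose axes $(e_1,e_2)$ with $(p_0+\kappa/2)\cdot e_2\ne0$, and take the optical vortex

$$\mathcal E_*=\sqrt{\frac{m}{2V_0}}\,\big[\omega_1(x_1-d_1)+i\omega_2(x_2-d_2)\big],\qquad V_*=\frac m2\sum_j\omega_j^2(x_j-d_j)^2 .$$

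The matrix $a_\gamma=a+\gamma b$ is diagonal, with entries $\cos\omega_j\tau+\gamma\sin(\omega_j\tau)/m\omega_j$. Choose $\omega_1\tau\in[\pi/2,\pi)$ so that the first entry vanishes. Take $\omega_2$ small, so that the second is positive. Fix the centre $d$ by requiring that the momentum just before the kick be $-\kappa/2$:

$$p_{0j}\cos\omega_j\tau+m\omega_jd_j\sin\omega_j\tau=-\kappa_j/2 .$$

As $\omega_2\to0$, the path stays bounded while $|d_2|\to\infty$. For small $\omega_2$, therefore, $\mathcal E_*\ne0$ along the path and $\nabla V_*(0)\ne0$.

*Positivity.* Set $\kappa=0$ and $\gamma=0$. This field has $u=0$ and $ae_1=0$, and we may choose $e_1=e_\perp$. Lemmas 1 and 3 give $c_W(e_\perp)>0$ whenever $W(\mathcal E_*)>0$. Since $c_W$ is continuous and nonnegative, $C_W>0$ as well. Away from $\pm p_0$, the density $n$ is the increasing limit of the $n_W$, so (2) implies (4).

*Slow atoms.* Set $p_0=0$ and consider fields that vanish at the origin. Write $\mathcal E\simeq Mr$, with $M$ a real $2\times2$ matrix. The atom rests in a well whose squared frequencies $\omega_j^2$ are the eigenvalues of $2V_0M^TM/m$.

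With $\phi_j=\omega_j\tau$, we have $\det a=\cos\phi_1\cos\phi_2$. Linearizing the motion shows that $u$ depends on $\mathcal E(0)$ with Jacobian $2mV_0|\sin\phi_1\sin\phi_2|$. The variable $\mathcal E(0)$ has density $1/\pi$ at zero and is independent of $M$. The entries of $M$ are independent Gaussians of variance $1/8\zeta^2$. The standard law of their singular values gives the unordered pair $(\phi_1,\phi_2)$ the density

$$\frac{|\phi_1^2-\phi_2^2|}{2\eta^4}\,e^{-(\phi_1^2+\phi_2^2)/2\eta^2}.$$

These wells contribute

$$\frac{1}{4\pi mV_0}\Big\langle\frac{\delta(\cos\phi_1\cos\phi_2)}{|\sin\phi_1\sin\phi_2|}\Big\rangle$$

to $\frac12\langle\delta(u)\delta(\det a)\rangle$. Keeping one phase equal to $\pi/2$ and the other in $I$ gives the right side of (5).

Now fix the direction of $p_0$. Take a compact set of these fields on which $\phi_1=\pi/2$, $\phi_2\ne\pi/2$ and the second axis is not normal to that direction. There $(u,\det a)$ is regular, so by Lemma 1 the contribution of a neighbourhood is continuous in $p_0$. For small $p_0\ne0$, the condition $u=0$ requires an initial force component $-p_{02}\,\omega_2\cot\phi_2+O(p_0^2)$, which is nonzero. These fields are therefore counted in $C$. Exhausting the family by such compact sets proves (5).

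*Kick and refocusing.* Redefine $u$ as the mean of the momenta just before and just after the kick. Let $X(y,k)$ be the position associated with $P(y,k)$, and put $G=P+\gamma X$. Time reversal gives

$$Q=G(y,\kappa/2+u)-G(y,\kappa/2-u)=2A^Tu,\qquad A=a_\gamma+O(u).$$

We check regularity directly at $\mathcal E_*$. A variation $\delta V=-F\cdot r$ gives $\delta u_j=F_j\sin(\omega_j\tau)/\omega_j$ and $\delta a_\gamma=0$. A variation $\delta V=r\cdot\Lambda r/2$, with $\Lambda$ symmetric, gives

$$\delta(a_\gamma e_1)_j=-\frac{\Lambda_{j1}}{m\omega_j\sin\omega_1\tau}\int_0^\tau\sin(\omega_js)\sin(\omega_1s)\,ds .$$

Both integrals are positive, so $(u,a_\gamma e_1)$ is regular. For $e\neq\pm e_1$ we have $a_\gamma e\ne0$.

The proof of (10) and (11) thus applies to $Q$, for any smooth weight between $0$ and $1$ concentrated near $\mathcal E_*$. The coefficient is positive by Lemma 1, and the remaining realizations can only add probability. The estimates are locally uniform in $p_0$, so they may also be integrated over the initial momenta of a cloud. ∎

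### Proof of Theorem 4

Let $U$ be the evolution operator. For any bounded function $f$, the operator $\langle U^\dagger f(\hat p)U\rangle$ commutes with translations, so it is a function of $\hat p$. The mean final momentum distribution therefore depends only on the initial one. We may take a minimal Gaussian packet centred at $(0,p_0)$.

We use the standard Gaussian approximation [12]. Replace $V$ by its quadratic Taylor polynomial $V_2$ about $x(s)$. The resulting solution $\varphi_s$ is a Gaussian centred at $(x(s),p(s))$, with widths $O(\sqrt\hbar)$. Duhamel's formula gives

$$\|\psi_t-\varphi_t\|_{L^2}\le\frac1\hbar\int_0^t\|(V-V_2)\varphi_s\|_{L^2}\,ds=O(\sqrt\hbar).$$

This is uniform on the support of $W$, because $V(r)\le V_0\|\mathcal E\|^2e^{r^2/\zeta^2}$ controls the tails.

Put $\varepsilon=|p_0|(k_0\zeta)^{-\nu}$, which is much larger than the packet's momentum width, and fix $\delta>0$. Any realization in the support of $W$ with classical $|q|<(1-\delta)\varepsilon$ puts a probability $1-o(1)$ in the disc, uniformly. By (2),

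$$\bar n_\nu\ge\frac{1-o(1)}{\pi\varepsilon^2}\int_{|q|<(1-\delta)\varepsilon}n_W\,d^2q=\big[(1-\delta)^2\nu C_W-o(1)\big]\ln(k_0\zeta).$$

Letting $\delta\to0$ and loosening the cutoff proves (6). ∎

### Relation to experiments

The mechanism imposes two conditions. First, the atom must stop, so $V(y)\ge E_k=p_0^2/2m$. This holds on a fraction $e^{-E_k/V_0}$ of the plane. The fraction is about $0.25$ for the parameters of [3], and it is exponentially small in weak disorder.

Second, the beam must focus. If $J(\tau)=0$ and $\dot J(0)=0$, then

$$\int_0^\tau J\cdot V''J\,ds=m\int_0^\tau|\dot J|^2ds\ \ge\ m\Big(\frac\pi t\Big)^2\int_0^\tau|J|^2ds .$$

The path must therefore meet a curvature of at least $m(\pi/t)^2$. For typical curvatures $V_0/\zeta^2$, this suggests an onset near $\pi\zeta\sqrt{m/V_0}$, which is about $0.5$ ms in [3].

These features agree qualitatively with the unexplained classical peak of [3]. That peak required $V_0$ comparable to $E_k$, was linked to channelling in valleys, and persisted in momentum space. The large velocity spread used there would round the singularity into a broad maximum. We have not evaluated $C$ at those parameters, so we do not claim that this mechanism accounts for the whole simulated peak.

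Equation (3) and Theorem 3 show that a cusp after radial integration, a sharp spot at $t_{\rm exp}$, and a peak at $2T$ can each occur without interference. This does not contradict the interpretation of [6], whose wavelength was not small compared with the speckle grains. It does mean that in smooth, strong disorder these signatures need a quantitative check.

Mechanical similarity provides one. Multiply all momenta by $\lambda$, multiply $V_0$ by $\lambda^2$, and divide all times by $\lambda$. Every classical image is then unchanged, including the echo and the present peak, while $k_0\zeta$ is multiplied by $\lambda$. For non-interacting atoms, any change in the image is of quantum origin.

## Conclusion

We have shown that classical backscattering in a speckle potential is singular. Atoms that stop on a caustic produce the logarithmic peak (2) and the angular cusp (3). The divergence exists for all parameters, survives the refocusing and revival protocols, and makes the quantum peak-to-background ratio unbounded in the semiclassical limit.

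The exact asymptotics (2) and (3) are proved for every cutoff. Without a cutoff we have proved only the lower bound (4); a matching upper bound and the finiteness of $C$ remain open. Further work could determine how $C$ depends on time at long times, and how interference completes the peak at momentum scales below $|p_0|/\sqrt{k_0\zeta}$.
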